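\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[british]{babel}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\G}{\Gamma}
\newcommand{\Gnp}{G(n,p)}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\DeclareMathOperator{\cp}{cp}

\begin{document}
\title[Monochromatic cycles in random graphs]{The number of monochromatic cycles needed to partition a random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lang and Lo proved that if $p\ge 2^9r^5n^{-1/(2r)}$, then with high probability every $r$-edge-colouring of $G(n,p)$ admits a partition into $O(r^4\log r)$ monochromatic cycles. We reduce the number of cycles to $O(r^2)$, which is best possible for this range. More generally, $O(r\log r\lceil r/\log k\rceil)$ cycles suffice when $p\ge n^{-1/k}$ and $k\ge 2r$. This is tight up to a factor $O(\log r)$ for every $k$, and it matches the bound $O(r\log r)$ for complete graphs once $k\ge e^r$. We also show that $O(r^2)$ cycles do not suffice when $p=n^{-1/k}$ and $k=(1+o(1))r$.
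\end{abstract}

\maketitle

\section{Introduction}

Many Ramsey-type theorems remain true when the complete host graph is replaced by a sparse random graph. For vertex partition problems, one also wants to know how much the partition must grow as the host graph becomes sparser. We study this question for monochromatic cycles.\footnote{The empty set, a single vertex and a single edge count as cycles.}

Erd\H{o}s, Gy\'arf\'as and Pyber~\cite{EGP} showed that the vertices of an $r$-edge-coloured $K_n$ can be partitioned into $O(r^2\log r)$ monochromatic cycles. For large $n$, Gy\'arf\'as, Ruszink\'o, S\'ark\"ozy and Szemer\'edi~\cite{GRSS} improved this to $O(r\log r)$. Li and Wang~\cite{LW} recently found colourings that need $(1-o(1))r\log\log r$ cycles. For large host graphs of minimum degree $(1-\delta)n$ with $\delta<1/2$, Kor\'andi, Lang, Letzter and Pokrovskiy~\cite{KLLP} proved the bound $O(r^2)$, and Di Braccio and Patel~\cite{DP} proved the bound $O(r\log r\lceil r/\log(1/\delta)\rceil)$.

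For $\G\sim\Gnp$, Bal and DeBiasio~\cite{BD} showed that no bound independent of $n$ holds when $p=o((\log n/n)^{1/r})$. Kor\'andi, Mousset, Nenadov, \v{S}kori\'c and Sudakov~\cite{KMN} proved that for $p\ge n^{-1/r+\eps}$, with high probability (w.h.p.) the vertices can be covered by $O(r^8\log r)$ monochromatic cycles, which may overlap. Lang and Lo~\cite{LL} obtained a partition into $1000r^4\log r$ cycles for $p\ge 2^9r^5n^{-1/(2r)}$. Our main result gives the optimal order of magnitude for their theorem, and a better bound when $p$ is larger.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds for all integers $r\ge2$ and $k\ge 2r$. If $p=p(n)\ge n^{-1/k}$, then w.h.p. every $r$-edge-colouring of $\G\sim\Gnp$ admits a partition into at most
\[
Cr\log r\left\lceil \frac{r}{\log k}\right\rceil
\]
monochromatic cycles. In particular, $O(r^2)$ cycles suffice for $p\ge n^{-1/(2r)}$, and $O(r\log r)$ cycles suffice for $p=n^{-o(1)}$.
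\end{theorem}

Lower bounds follow from the work of Buci\'c, Kor\'andi and Sudakov~\cite[Theorems~1.3 and~1.4]{BKS} on covers by monochromatic trees. For $p=n^{-1/k}$, some colourings need $\Omega(r^2)$ trees if $2r\le k=O(r)$, and $\Omega(r^2/\log k)$ trees for every $k\ge 2r$. The usual affine plane colourings need $\Omega(r)$ trees for every $p$. So Theorem~\ref{thm:main} is tight up to a constant factor for $k=O(r)$, and up to a factor $O(\log r)$ for all $k$.

Our second result shows that the behaviour changes between $k=r$ and $k=2r$.

\begin{theorem}\label{thm:sparse}
There are absolute constants $c,C>0$, and for each $r\ge2$ a constant $K$, such that the following holds for every integer $k$ with $r<k\le 2r$.
\begin{enumerate}[\upshape(i)]
\item If $p\ge K(\log n/n)^{1/k}$, then w.h.p. every $r$-edge-colouring of $\G\sim\Gnp$ admits a partition into at most $C(r^2+(2r-k)r\log r)$ monochromatic cycles.
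\item If $k\le(1+c)r$ and $p\le n^{-1/k}$, then w.h.p. some $r$-edge-colouring of $\G\sim\Gnp$ has no partition into fewer than $cr^2\log\frac{r}{k-r}$ monochromatic cycles.
\end{enumerate}
\end{theorem}

Thus the bound $O(r^2)$ holds down to $k=2r-r/\log r$ and fails for $k=(1+o(1))r$. We expect the lower bound in (ii) to give the right order, so that $O_\eps(r^2)$ cycles suffice for $k\ge(1+\eps)r$, but we have not proved this. The logarithmic gap for large $k$ also remains. Finally, our upper bounds do not cover the window between $(\log n/n)^{1/r}$ and $(\log n/n)^{1/(r+1)}$.

\section{Notation}

An \emph{$r$-coloured graph} $H$ is a tuple $(H_1,\dots,H_r)$ of graphs on a common finite vertex set, so a pair may have several colours. We write $N_i(v)$ for the neighbourhood of $v$ in $H_i$. If no colour is specified, adjacency and the independence number $\alpha(H)$ refer to the union of the $H_i$. Let $\cp(H)$ be the least number of monochromatic cycles partitioning $V(H)$.

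A vertex set is \emph{split} if it has a partition into possibly empty sets $S_1,\dots,S_r$ such that $S_i$ is a clique in $H_i$. We call $H$ \emph{$k$-split} if every set of at most $k$ vertices is split.

The \emph{links} of a cycle $a_1\dots a_\ell$ with $\ell\ge2$ are the $\ell$ pairs $a_ja_{j+1}$, with indices modulo $\ell$. So a single edge has two links, and a single vertex has none. A \emph{measure} is a non-negative weight function on the vertices.

The constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute, and logarithms are natural. In statements about $\Gnp$, the vertex set is $[n]$ and all parameters except $p$ are fixed as $n\to\infty$. We omit rounding where it does not matter.

\section{Proof outline}

As in~\cite{EGP,LL}, we first cover all but a small set $W$ by cycles from which any subset of a large set $U$ can be removed. We then cover $W$ with the help of $U$. It is convenient to place the fixed set $V_\eps=[\eps n/2]$ inside $W$. We call $(U,W)$ a \emph{$(\beta,\eps)$-pair} if $U$ and $W$ are disjoint, $|U|\ge\beta n$, $|W|\le\eps n$ and $V_\eps\subseteq W$. We say that $U$ \emph{absorbs} $W$ with $s$ cycles if some collection $\cC$ of at most $s$ disjoint monochromatic cycles satisfies $W\subseteq V(\cC)\subseteq U\cup W$.

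\begin{lemma}\label{lem:sparse}
Let $2\le r<k\le2r$ and $\beta\in(0,1)$. There are $\eps\in(0,1)$ and $K>0$ such that, for $p\ge K(\log n/n)^{1/k}$, w.h.p. the following holds. For every $r$-edge-colouring of $\G\sim\Gnp$ and every $(\beta,\eps)$-pair $(U,W)$, the set $U$ absorbs $W$ with $O(r^2+(2r-k)r\log r)$ cycles.
\end{lemma}

The hard part is to cover the last few vertices of $W$. They carry an auxiliary coloured graph of independence number less than $2r$, which Lang and Lo partition into $O(r^4\log r)$ cycles. A maximal independent set of this graph is dominating. Hence $2r^2$ cycles would suffice if each monochromatic neighbourhood of each of its vertices could be covered by one cycle. We show that, after some preparation, this nearly works for a random independent set, and that a bounded number of independent trials repairs the errors. The preparation is a greedy step, which is cheap because the auxiliary graph is $(k-1)$-split.

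For denser random graphs, a sampling argument shows that most of the auxiliary graph consists of $r$ nearly complete monochromatic graphs. This lets us reduce the problem to the theorem of Di Braccio and Patel.

\begin{lemma}\label{lem:dense}
Let $r\ge2$ and $g\ge100r^2$ be integers and $\beta\in(0,1)$. There is $\eps\in(0,1)$ such that, for $p\ge n^{-1/g^{100}}$, w.h.p. the following holds. For every $r$-edge-colouring of $\G\sim\Gnp$ and every $(\beta,\eps)$-pair $(U,W)$, the set $U$ absorbs $W$ with $O(r\log r\lceil r/\log g\rceil)$ cycles.
\end{lemma}

The next lemma supplies the pair $(U,W)$.

\begin{lemma}\label{lem:bulk}
For every $r\ge2$ there is $\beta\in(0,1)$ such that, for every $\eps\in(0,1)$ and $p\ge n^{-1/3}$, w.h.p. the following holds. Every $r$-edge-colouring of $\G\sim\Gnp$ has a $(\beta,\eps)$-pair $(U,W)$ with $\cp(\G-(W\cup U'))=O(r\log r)$ for all $U'\subseteq U$.
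\end{lemma}

The lower bound comes from a finite construction.

\begin{lemma}\label{lem:lower}
There is $c>0$ such that, for all integers $r$ and $1\le d\le cr$, some $(r-1)$-coloured graph $H$ is $(r+d-1)$-split and has $\cp(H)\ge cr^2\log(r/d)$.
\end{lemma}

These lemmas are proved in Sections~\ref{sec:sparse}--\ref{sec:lower}. We now deduce the theorems.

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
For (i), take $\beta$ from Lemma~\ref{lem:bulk} and then $\eps,K$ from Lemma~\ref{lem:sparse}. Given a colouring, let $(U,W)$ be the pair from Lemma~\ref{lem:bulk} and let $\cC$ be the cycles from Lemma~\ref{lem:sparse}. Taking $U'=U\cap V(\cC)$, we partition the remaining vertices into $O(r\log r)$ cycles.

For (ii) we use a colouring of the kind introduced in~\cite{BD,BKS}. Take $H$ from Lemma~\ref{lem:lower} with $d=k-r$. Since $np^k\le1$, by~\cite[Lemma~2.5]{BKS} w.h.p. $\G$ has an independent set of size $|V(H)|$ in which no $k$ vertices have a common neighbour. Identify this set with $V(H)$. For each $u\notin V(H)$, split $N_\G(u)\cap V(H)$ into cliques $S_1,\dots,S_{r-1}$ and give the edges from $u$ to $S_i$ colour $i$. Give all other edges colour $r$. A cycle of colour $i<r$ alternates between $V(H)$ and its complement, and its vertices in $V(H)$ form a cycle of $H_i$. Hence $\cp(\G)\ge\cp(H)$.
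\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $k<(100r^2)^{100}$, then the claimed bound is $\Omega(r^2)$. It follows from Theorem~\ref{thm:sparse}(i) with $2r-1$ in place of $k$. Otherwise we argue as for Theorem~\ref{thm:sparse}(i), using Lemma~\ref{lem:dense} with $g=\lfloor k^{1/100}\rfloor$ in place of Lemma~\ref{lem:sparse}.
\end{proof}

\section{Probabilistic tools}

In the following lemma, (a) and (d) follow from Chernoff's inequality and a union bound. Parts (b) and (c) are~\cite[Lemmas~3.8 and~3.9]{KMN}, and (e) is~\cite[Lemma~4.4]{LL}.

\begin{lemma}\label{lem:gnp}
Fix $\gamma,\eps\in(0,1)$ and $j\ge1$. Suppose that $p\ge n^{-1/3}$ and $np^j/\log n\to\infty$. Then w.h.p. $\G\sim\Gnp$ has the following properties.
\begin{enumerate}[\upshape(a)]
\item Any two vertices have at most $2np^2$ common neighbours.
\item Let $X,Y$ be disjoint. If $|X|,|Y|\ge36\log n/p$, or if $|X|\ge24/(\gamma p)$ and $|Y|\ge\gamma n$, then $e(X,Y)=(1\pm1/2)p|X||Y|$.
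\item Given $\ell$ disjoint pairs and a set $Y$ of $3\ell$ further vertices, the numbers of common neighbours of these pairs in $Y$ sum to at most $\max\{72\ell\log n,6\ell^2p^2\}$.
\item Every set of at most $j$ vertices has at least $\eps np^j/4$ common neighbours in $V_\eps$.
\item For every $X$ with $|X|\ge\gamma n$ there is $Y$ with $|Y|\le48j/(\gamma p^j)$ such that every $j$-set outside $X\cup Y$ has at least $p^j|X|/2$ common neighbours in $X$.
\end{enumerate}
\end{lemma}

Suppose that $\G$ is $r$-edge-coloured. For disjoint sets $U,W$ and $c>0$, let $\G^c(U,W)$ be the $r$-coloured graph on $W$ in which a pair has colour $i$ if it has at least $cnp^2$ common colour-$i$ neighbours in $U$. The next argument is from~\cite{KMN}.

\begin{lemma}\label{lem:hall}
Let $\eps<\min\{c,\gamma\}/6$ and $p\ge n^{-1/3}$, and let $n$ be large. Suppose that $\G$ satisfies \textup{(c)}, $|U|\ge\gamma n$ and $|W|\le\eps n$. Then any disjoint monochromatic cycles of $\G^c(U,W)$ can be turned into disjoint monochromatic cycles of $\G$ by inserting a vertex of $U$ into each link.
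\end{lemma}

\begin{proof}
Otherwise, by Hall's theorem, some $h$ links have fewer than $h$ suitable vertices in total. These links contain $\ell\ge h/3$ disjoint pairs, and their suitable vertices lie in a set $Y\subseteq U$ of size $3\ell$. Then (c) gives $c\ell np^2\le\max\{72\ell\log n,6\ell^2p^2\}$, which is false as $\ell\le\eps n$.
\end{proof}

\section{Proof of Lemma~\ref{lem:sparse}}\label{sec:sparse}

Let $\tau\ge1$. We call a coloured graph $H$ \emph{$\tau$-dense} if, for every $W\subseteq V(H)$ and every measure $\mu$ on $W$, some monochromatic cycle of $H[W]$ has measure at least $\mu(W)/\tau$. Removing such cycles greedily gives the following.
\begin{equation}\label{eq:greedy}
\parbox{0.85\textwidth}{For $x>1$, some $\lceil\tau\log x\rceil$ disjoint monochromatic cycles of $H[W]$ leave measure at most $\mu(W)/x$ uncovered. In particular, $\cp(H[W])=O(\tau\log r)$ if $|W|\le r^{O(1)}$.}
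\end{equation}
Most of this section is devoted to the following deterministic statement.

\begin{proposition}\label{prop:aux}
Let $r\ge2$. Every $\tau$-dense $r$-coloured graph $H$ with $\alpha(H)<2r$ satisfies $\cp(H)=O(r^2+\tau\log r)$.
\end{proposition}

\subsection{Preliminaries}

\begin{lemma}\label{lem:tau}
Let $1\le d\le r$. Suppose that any $2r$ vertices of an $r$-coloured graph $H$ span a monochromatic triangle or an edge with a colour in $[d]$. Then $H$ is $\tau$-dense for $\tau=16rd+6r^{3/2}$.
\end{lemma}

\begin{proof}
Suppose that $\mu(W)=1$ and all monochromatic cycles of $H[W]$ have measure less than $1/\tau$. In any graph, an end of a longest path lies on a cycle together with all its neighbours. Deleting such vertices one by one, we obtain an acyclic orientation of each $H_i[W]$ in which all closed out-neighbourhoods have measure less than $1/\tau$.

Take $4r$ independent samples from $\mu$. Two samples are equal or adjacent in a colour of $[d]$ with probability at most $2d/\tau$. Three samples form a monochromatic triangle with probability at most $3r/\tau^2$. The expected number of such pairs and triples is at most $16r^2d/\tau+32r^4/\tau^2\le2r$. For some outcome, deleting one sample from each of them leaves $2r$ distinct vertices, and these contradict the hypothesis.
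\end{proof}

The next lemma replaces the triangle cycles of~\cite{EGP}, whose relative size is too small for us. We use triangles that need not be monochromatic, in the spirit of the robustly matchable graphs of~\cite{DP,KLLP}.

\begin{lemma}\label{lem:gadget}
There is an absolute constant $c_0$ with the following property. Let $H$ be $r$-coloured with $r\ge2$ and $\alpha(H)<2r$. Every non-empty $R\subseteq V(H)$ has subsets $B\subseteq F\subseteq R$ such that $|B|\ge r^{-c_0}|R|$ and $\cp(H[F\sm B'])\le4$ for all $B'\subseteq B$.
\end{lemma}

\begin{proof}
Let $N=|R|$. If $N\le r^{c_0}$, let $B=F$ be a single vertex. Assume that $N>r^{c_0}$, with $c_0$ large. Any $3r^2\ge\binom{2r+1}{2}$ vertices span a triangle, so $R$ spans at least $r^{-O(1)}N^3$ triangles. By averaging, there are a partition $R=R_1\cup R_2\cup R_3$ and colours $c_{12},c_{13},c_{23}$ such that at least $r^{-O(1)}N^3$ triangles have, for all $i<j$, an edge of colour $c_{ij}$ between $R_i$ and $R_j$. Three applications of convexity give at least $\gamma N^{90}$ copies of $K_{30,30,30}$ with this pattern, where $\gamma=r^{-O(1)}$ does not depend on $c_0$.

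Repeatedly delete all copies containing an $89$-set that lies in fewer than $\gamma N$ remaining copies. Some copy survives. Extending it greedily, we find a sequence of at least $\gamma N$ distinct vertices which visits $R_1,R_2,R_3$ in cyclic order and in which any $90$ consecutive vertices form a copy. Let $F$ be its vertex set and let $B$ consist of every hundredth vertex.

Delete $B'\subseteq B$. If an odd number of vertices remains, use the last one as a cycle. Cut the rest into consecutive blocks whose lengths are even and between $20$ and $38$. A block of length $b$ has $n_l\le(b+3)/3$ vertices in $R_l$. So it has a perfect matching with $b/2-n_l\ge2$ edges between $R_i$ and $R_j$ whenever $\{i,j,l\}=[3]$. For fixed $i<j$, traverse one such edge from each block in increasing order of the blocks, and then all the others in decreasing order, always from $R_i$ to $R_j$. Two consecutive blocks lie in a common copy of $K_{30,30,30}$, so this is a cycle of colour $c_{ij}$. These three cycles cover all blocks.
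\end{proof}

We also need a variant of P\'osa's rotation argument~\cite{Pos}.

\begin{lemma}\label{lem:paths}
Consider a bipartite graph with classes $Y$ and $B$. Suppose that all degrees in $Y$ are at least $d>0$ and all degrees in $B$ are at most $d/4$. Then $Y$ is covered by at most $2|B|/d$ disjoint paths with all ends in $Y$.
\end{lemma}

\begin{proof}
Take such a system with as few paths as possible, and let $U$ be the set of vertices of $B$ that it uses. Direct each path and call its last vertex its \emph{tip}. Call a vertex of $Y$ \emph{rich} if it has at least $d/2$ neighbours outside $U$. By minimality, no two tips have a common neighbour outside $U$, so it suffices to make all tips rich. Keeping $U$ fixed, choose the system with as many rich tips as possible. Suppose that some tip is not rich, and call it \emph{active}.

If the active tip $a$ has a neighbour $b\in U$ and $ab$ is not in the system, we may \emph{rotate}. Add $ab$ and delete $bx$, where $x$ is the successor of $b$ if $a$ and $b$ are on the same path, and the predecessor of $b$ otherwise. This gives a system on the same vertex set in which $x$ is the active tip and the other tips are unchanged. Let $S$ be the set of vertices that are active after some, possibly empty, sequence of rotations.

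Every $b\in U$ with a neighbour $a\in S$ is joined to $S$ by an edge of the original system. Indeed, consider a sequence of rotations that makes $a$ active. If it deletes an edge at $b$, then the first such edge is original and its other end is in $S$. Otherwise $b$ still has its original edges, and either $ab$ is one of them or rotating with $ab$ deletes one of them.

Hence $|N(S)\cap U|\le2|S|$ and $e(S,U)\le d|S|/2$. So $S$ contains a rich vertex, contrary to our choice of the system.
\end{proof}

\begin{lemma}\label{lem:CE}
Let $F$ be a graph with $\delta(F)\ge2s^2m$, where $s\ge 2$. Suppose that among any $s$ disjoint $m$-sets of vertices some two are joined by an edge. Then $V(F)$ can be partitioned into fewer than $s$ cycles.
\end{lemma}

\begin{proof}
Let $\kappa=sm$, so $\alpha(F)<\kappa$. Choose $j\le s$ maximal such that deleting a set $S$ of at most $(j-1)\kappa$ vertices leaves $j$ non-empty parts with no edges between them. Every vertex has at least $s\kappa$ neighbours outside $S$. So each part has more than $s\kappa$ vertices, and $j<s$. By maximality, each part is $\kappa$-connected. Add each vertex of $S$ to a part in which it has at least $\kappa$ neighbours. The parts remain $\kappa$-connected, so they are Hamiltonian by the theorem of Chv\'atal and Erd\H{o}s~\cite{CE}.
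\end{proof}

\subsection{Covering random neighbourhoods}

Fix an $r$-coloured graph $H$ and an integer $q\ge1$. A \emph{frame} is a tuple $\sigma=(i,X,B,m)$, where $i\in[r]$, $m\ge100q$ is an integer, and $X,B$ are disjoint vertex sets with $|B|\ge\max\{|X|,m^{20}\}$. The next lemma says that, if $X$ is much smaller than $B$, one cycle covers nearly all of $N_i(v)\cap X$ for a typical $v\in B$. It matters that the error in (ii) can be polynomially small in $|B|$, even though $|B|/|X|$ will only be polynomial in $r$. The use of close pairs in the proof comes from dependent random choice~\cite{FS}.

\begin{lemma}\label{lem:frames}
To every frame $\sigma=(i,X,B,m)$ one can assign sets $D_\sigma\subseteq B$, $E_\sigma\subseteq X$ and $X_\sigma(v)\subseteq X$ for $v\in B\sm D_\sigma$, such that the following holds.
\begin{enumerate}[\upshape(i)]
\item $|D_\sigma|\le32q|X|+|B|/m$ and $|E_\sigma|\le m^4$.
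\item Each $a\in X$ has at most $2|B|/m$ colour-$i$ neighbours $v\in B\sm D_\sigma$ with $a\notin X_\sigma(v)$.
\item Take at most $q$ frames $\sigma_j=(i_j,X_j,B_j,m_j)$, not necessarily distinct, with $\bigcup_jX_j$ disjoint from $\bigcup_jB_j$. Let $v_j\in B_j\sm D_{\sigma_j}$. Then every $Y\subseteq\bigcup_jX_{\sigma_j}(v_j)$ is covered by at most $q$ disjoint monochromatic cycles inside $Y\cup\bigcup_j(E_{\sigma_j}\cup B_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\sigma$ and consider only edges of colour $i$ between $X$ and $B$. Let $d=\lfloor|B|/m\rfloor$. The vertices of $X$ take turns to select $d$ neighbours that are not \emph{full}, where a vertex becomes full once it has been selected $\lfloor d/(16q)\rfloor$ times. A vertex with fewer than $d$ such neighbours selects nothing. Let $X^*$ be the set of vertices that make a selection. At most $32q|X|$ vertices become full.

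Next, start with $E=\emptyset$. While some $a\in X\sm E$ has at least $|B|/m$ neighbours $b$ with $|N(b)\cap E|<m^3$, add $a$ to $E$. Each step raises $\sum_{b\in B}\min\{m^3,|N(b)\cap E|\}$ by at least $|B|/m$, so there are at most $m^4$ steps. Let $E_\sigma$ be the final set $E$.

Call two vertices of $X$ \emph{close} if they have at least $|B|/m^9$ common neighbours. Let $D_\sigma$ consist of the full vertices and the common neighbours of all pairs in $E$ that are not close. This gives (i). For $v\in B\sm D_\sigma$, put all of $N(v)\cap E$ into $X_\sigma(v)$. If $|N(v)\cap E|\ge m^3$, also put in every $a\in(N(v)\cap X^*)\sm E$ that is close to all vertices of $N(v)\cap E$.

Property (ii) is trivial for $a\in E$. If $a\notin X^*$, then $a$ has fewer than $d$ neighbours outside $D_\sigma$. Let $a\in X^*\sm E$. Fewer than $|B|/m$ of its neighbours $v$ have $|N(v)\cap E|<m^3$, and at most $m^4|B|/m^9$ are adjacent to a vertex of $E$ that is not close to $a$. This proves (ii).

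For (iii), distribute $\bigcup_jB_j$ randomly into $2q$ classes. For each frame $\sigma_j$ we require, omitting the index $j$ from its parameters, that
\begin{itemize}
\item every vertex of $X^*$ has at least $d/(4q)$ selected neighbours in class $2j-1$;
\item every close pair has at least $m^{10}$ common neighbours in class $2j$.
\end{itemize}
These are at most $|B|^2$ requirements. In each, the expectation is at least twice the required value and at least $50|B|^{1/2}$. By Chernoff's inequality, they fail with total probability at most $|B|^2\exp(-|B|^{1/2})<1/q$. Fix classes that work for all $j$.

If $|N_{i_j}(v_j)\cap E_{\sigma_j}|\ge m_j^3$, choose a subset $K_j$ of this set of size $m_j^2$. Otherwise let $K_j=\emptyset$. Choosing in increasing order of $m_j$, we can make the $K_j$ disjoint. Partition $Y\sm\bigcup_jK_j$ into sets $Y_j\subseteq X_{\sigma_j}(v_j)$. By Lemma~\ref{lem:paths}, applied to the selected edges into class $2j-1$, the set $Y_j\sm E_{\sigma_j}$ is covered by at most $16qm_j\le m_j^2$ paths with ends in this set. If $K_j=\emptyset$, there are no such paths.

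The vertices of $K_j\cup(Y_j\cap E_{\sigma_j})$ are close to the ends of the paths. They are also close to each other, because $v_j\notin D_{\sigma_j}$. Arrange these vertices and the paths cyclically so that no two paths are consecutive. There are at most $2m_j^4$ gaps, which we fill with distinct common neighbours from class $2j$. (A single vertex is left as it is.) This yields one cycle for each $j$, and the cycles are disjoint.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:aux}}

By adding empty colours, we may assume that $r$ exceeds a large absolute constant. We first find a set $A\subseteq V(H)$ and a random subset $L\subseteq A$ such that
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $\Prob(a\in L)\le r^{-9}$ for every $a\in A$;
\item\label{A2} $\cp(H-L')=O(r^2+\tau\log r)$ whenever $L\subseteq L'\subseteq A$.
\end{enumerate}

\medskip\noindent\textbf{Defining $A$.}
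We construct sets $B_j\subseteq F_j\subseteq R_j$ deterministically, together with random independent sets $I_j$. Let $I_0=\emptyset$. Let $R_j$ be the set of vertices outside $F_1\cup\dots\cup F_{j-1}$ that, with probability more than $1/r$, have no neighbour in $I_{j-1}$. If $|R_j|<r^{c_0+200}$, set $s=j-1$ and stop. Otherwise take $B_j\subseteq F_j\subseteq R_j$ from Lemma~\ref{lem:gadget}. Let $v_j\in B_j$ be uniformly random and independent of the earlier choices. Let $I_j=I_{j-1}\cup\{v_j\}$ if this set is independent, and $I_j=I_{j-1}$ otherwise. Then $V(H)=R_1\supseteq R_2\supseteq\dots$ and $\Exp|I_j|\ge j/r$. Hence $s\le2r^2$.

Apply \eqref{eq:greedy} outside $\bigcup_jF_j$ to the sum of the uniform probability measures on $R_1,\dots,R_s$. After removing $O(\tau\log r)$ cycles, we are left with a set $A'\subseteq V(H)\sm\bigcup_jF_j$ such that $|A'\cap R_j|\le r^{-10}|B_j|$ for all $j\le s$. Apply Lemma~\ref{lem:frames} with $q=20r^2$ to the frames
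\[
\sigma_{ij}=(i,A'\cap R_j,B_j,r^{10}),\qquad i\in[r],\ j\in[s].
\]
Let $A=A'\sm(R_{s+1}\cup\bigcup_{i,j}E_{\sigma_{ij}})$. Note that $|A'\sm A|\le r^{O(1)}$.

\medskip\noindent\textbf{Defining $L$.}
Say that $(v_1,\dots,v_s)$ \emph{catches} $a$ if $a\in X_{\sigma_{ij}}(v_j)$ for some $i,j$ with $v_j\in I_s\sm D_{\sigma_{ij}}$. Let $a\in A$ and choose $l\le s$ with $a\in R_l\sm R_{l+1}$. With probability at least $1-1/r$, the vertex $a$ has a neighbour in $I_l$. Moreover $a\in A'\cap R_j$ for all $j\le l$. By Lemma~\ref{lem:frames}(i) and (ii), the probability that $a$ is not caught is therefore at most
\[
1/r+rs(32qr^{-10}+3r^{-10})\le2/r.
\]
Take ten independent copies of $(v_1,\dots,v_s)$, and let $L$ consist of the vertices of $A$ caught by none of them. Then \ref{A1} holds.

Let $L\subseteq L'\subseteq A$. The ten copies use at most $10\cdot2r\cdot r=q$ frames. So Lemma~\ref{lem:frames}(iii) covers $A\sm L'$ by $q$ cycles, whose other vertices lie in $(A'\sm A)\cup\bigcup_jB_j$. What remains of the sets $F_j$ can be partitioned into $4s$ cycles. By \eqref{eq:greedy}, what remains of $A'\sm A$ needs $O(\tau\log r)$ cycles. This proves \ref{A2}.

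\medskip\noindent\textbf{Covering $L$.}
A \emph{run} is the following random process. Let $S_1=A$. While $|S_j|\ge r^{300}$, perform step $j$: choose $u_j\in S_j$ uniformly, and obtain $S_{j+1}$ from $S_j$ by deleting $u_j$ and its neighbours. A run has fewer than $2r$ steps. Perform $60$ runs, independently of each other and of $L$.

We now use Lemma~\ref{lem:frames} with $q=120r^2$. To a step with $|S_j\cap L|\le|S_j|/2$ we associate the $r$ frames
\[
(i,S_j\cap L,S_j\sm L,m_j),\qquad m_j=\lfloor(|S_j|/2)^{1/20}\rfloor.
\]
The step is \emph{bad} if $|S_j\cap L|>|S_j|/2$, if $u_j\in L$, or if $u_j\in D_\sigma$ for one of its frames $\sigma$. By \ref{A1}, Markov's inequality and Lemma~\ref{lem:frames}(i), this has probability at most $3r^{-9}+r(32qr^{-9}+r^{-10})\le r^{-5}$. So with probability at least $3/4$, no run has a bad step.

A vertex $a\in S_j\cap L$ is \emph{missed} at a step that is not bad if $a\in N_i(u_j)\sm X_\sigma(u_j)$ for some $i$, where $\sigma$ is the frame of colour $i$ of that step. Condition on $L$. Given $S_j$, Lemma~\ref{lem:frames}(ii) bounds the probability of this by $2r/m_j\le|S_j|^{-1/30}$. Hence the probability $f(a)$ that $a$ is missed in a given run satisfies
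\[
f(a)\le\Exp\sum_j|S_j|^{-1/30}\,\mathbf 1_{S_j}(a),
\]
where the sum is over the steps of the run. By Minkowski's inequality,
\[
\Big(\sum_{a\in L}f(a)^{60}\Big)^{1/60}\le\Exp\sum_j|S_j|^{-1/60}\le2r\cdot r^{-5}\le\frac12.
\]
So the probability that some vertex is missed in all $60$ runs is at most $2^{-60}$.

Fix an outcome with no bad step and no such vertex. Every $a\in L$ is then in the final set of some run, or in $X_\sigma(u_j)$ for one of the at most $q$ frames. By Lemma~\ref{lem:frames}(iii), some $q$ disjoint monochromatic cycles inside $A$ cover all but $60r^{300}$ vertices of $L$. We cover the rest of $L$ using \eqref{eq:greedy} and finish with \ref{A2}. \qed

\subsection{Proof of Lemma~\ref{lem:sparse}}

Let $\gamma=\beta/(4r)$ and $m=\lceil24/(\gamma p)\rceil$. The positive constants $c,c',K_1$ below depend only on $r$ and $\beta$. We take $\eps<\min\{c,\gamma\}/6$ and then $K$ large. Assume that $\G$ satisfies Lemma~\ref{lem:gnp} with $j=k-1$. Fix a colouring and a $(\beta,\eps)$-pair $(U,W)$.

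\medskip\noindent\textbf{Isolating a small set.}
We start as in~\cite{KMN}. By (b), fewer than $m$ vertices of $W$ have fewer than $p|U|/2$ neighbours in $U$. Partition the others into $W_1,\dots,W_r$ so that each vertex of $W_i$ has at least $p|U|/(2r)$ colour-$i$ neighbours in $U$. Let $F_i$ be the graph of colour $i$ induced by $\G^c(U,W)$ on $W_i$.

By (b), the colour-$i$ neighbourhoods of any $m$ vertices of $W_i$ together cover at least $|U|/(4r)$ vertices of $U$. Given $8r$ disjoint $m$-subsets of $W_i$, Bonferroni's inequality shows that two of the resulting subsets of $U$ share at least $\beta n/(32r^2)$ vertices. For small $c$, the non-edges of $F_i$ account for at most $m^2cnp^2\le\beta n/(64r^2)$ of them. By (a), each edge accounts for at most $2np^2$. Thus
\begin{equation}\label{eq:holes}
\parbox{0.85\textwidth}{among any $8r$ disjoint $m$-subsets of $W_i$, some two are joined by at least $c'm^2$ edges of $F_i$.}
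\end{equation}
By averaging, every set of at least $8rm$ vertices has edge density at least $c'/(32r^2)$ in $F_i$.

Let $D=100m\log n$, and repeatedly delete vertices of degree less than $D$ from each $F_i$. The set deleted from $F_i$ induces average degree at most $2D$, so its size is at most a constant times $D$. Let $W_i'$ be what remains of $W_i$, and let $Q=W\sm\bigcup_iW_i'$. Then $|Q|\le t$ for an integer $t$ with $36\log n/p\le t\le K_1\log n/p$.

Let $Z$ contain each vertex of $V_\eps\sm Q$ independently with probability $1/2$. We have $np^{k-1}\ge K^k\log n/p$. By (d) and Chernoff's inequality, we can therefore fix $Z$ so that
\begin{itemize}
\item every set of at most $k-1$ vertices has at least $6r^kt$ common neighbours in $Z$;
\item every vertex of $W_i'$ has at least $D/3$ neighbours in $F_i[W_i']$ outside $Z$.
\end{itemize}

\medskip\noindent\textbf{Covering $Q$.}
Define an $r$-coloured graph $H$ on $Q$. A pair has colour $i$ if it is joined in $\G$ by $2t$ internally disjoint paths of colour $i$, each with one or two inner vertices, all in $Z$. For every $S\subseteq Q$ with $|S|\le k-1$, at least $6rt$ common neighbours of $S$ in $Z$ send the same pattern of colours to $S$. Hence $H$ is $(k-1)$-split.

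We have $\alpha(H)<2r$, as in~\cite[Lemma~5.3]{LL}. Indeed, divide an independent $2r$-set into two $r$-sets. For each of them, the popular pattern must use every colour exactly once. Choose disjoint sets of $3rt$ vertices of $Z$ realising these two patterns. By (b), there is a matching of size $2rt$ between them. It has $2t$ edges of one colour, which give an edge of $H$ between the two $r$-sets, a contradiction.

Lemma~\ref{lem:tau} applies to $H$ with $d=\min\{r,2r-k+2\}$. For $d=r$, this holds because $\alpha(H)<2r$. Otherwise, a split set with no monochromatic triangle and no edge with a colour in $[d]$ has at most $d+2(r-d)=k-2$ vertices, whereas all $(k-1)$-sets are split. So Proposition~\ref{prop:aux} gives $\cp(H)=O(r^2+(2r-k)r\log r)$. The cycles have at most $t$ links in total, which we greedily replace by internally disjoint paths through $Z$.

\medskip\noindent\textbf{Covering the rest.}
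After deleting the used vertices of $Z$, each $F_i[W_i']$ still has minimum degree at least $D/3\ge2(8r)^2m$. By \eqref{eq:holes} and Lemma~\ref{lem:CE}, it can be partitioned into at most $8r$ cycles. Lemma~\ref{lem:hall} turns these at most $8r^2$ cycles into cycles of $\G$ using vertices of $U$. \qed

\section{Proof of Lemma~\ref{lem:dense}}

We use the following result of Di Braccio and Patel.

\begin{theorem}[\cite{DP}]\label{thm:DP}
Let $r\ge2$ and $0<\delta<1/2$, and let $N$ be sufficiently large. Every $r$-edge-coloured graph on $N$ vertices with minimum degree at least $(1-\delta)N$ has a partition into $O(r\log r\lceil r/\log(1/\delta)\rceil)$ monochromatic cycles.
\end{theorem}

\subsection{Preliminaries}

\begin{lemma}\label{lem:cliques}
Let $F$ be an $r$-coloured graph and $0<\delta<1/4$. Suppose that $(K_1,\dots,K_r)$ is a random tuple such that $K_i$ is a clique of $F_i$, and that every vertex lies in $\bigcup_iK_i$ with probability at least $1-\delta$. Then $\cp(F)=O(r\log r\lceil r/\log(1/\delta)\rceil)$.
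\end{lemma}

\begin{proof}
Take a very large set $B$ of new vertices, and label them with the possible tuples in approximate proportion to their probabilities. Define a graph on $V(F)\cup B$ as follows. Join a vertex with label $(K_1,\dots,K_r)$ to each $a\in\bigcup_iK_i$, in one colour $i$ with $a\in K_i$. Make $B$ complete in colour $r+1$. Theorem~\ref{thm:DP} applies with $r+1$ and $2\delta$. Each resulting cycle meets $V(F)$ in the vertex set of a monochromatic cycle of $F$.
\end{proof}

For the rest of this section let $\gamma=1/g$, $\eta=g^{-6}$, $h=g^{24}$ and $s=r\log r\lceil r/\log g\rceil$. For $M\ge1$, call an $r$-coloured graph \emph{$M$-good} if the following holds for every probability measure with all weights at most $1/M$: with probability at least $1/2$, $h$ independent samples are distinct and form a split set.

The next lemma is a weighted version of the colourability test of Goldreich, Goldwasser and Ron~\cite{GGR}, proved by a container argument (compare~\cite{BS}).

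\begin{lemma}\label{lem:near}
Let $H$ be $M$-good with vertex set $V$, let $\mu$ be a probability measure on $V$, and let $\theta\ge\eta$. Set $T=\{a:\mu(a)>\theta/M\}$. There are disjoint $Y_1,\dots,Y_r\subseteq V\sm T$ with $\mu(T\cup\bigcup_iY_i)\ge1-\theta$ and $\mu(Y_i\sm N_i(a))\le\theta$ for all $i$ and $a\in Y_i$.
\end{lemma}

\begin{proof}
We may assume that $\mu(V\sm T)>\theta$. The normalised restriction $\nu$ of $\mu$ to $V\sm T$ then has weights at most $1/M$. It suffices to find $Y_i\subseteq V\sm T$ with $\nu(\bigcup_iY_i)\ge1-\eta$ and $\nu(Y_i\sm N_i(a))\le\eta$ for $a\in Y_i$, since we can shrink them to be disjoint. Suppose that there are no such sets.

Consider $h$ distinct samples from $\nu$ that split into cliques $S_1,\dots,S_r$. For each $i$, start with $C_i=V\sm T$. While some $a\in S_i\cap C_i$ has $\nu(C_i\sm N_i(a))>\eta$, record $a$ and replace $C_i$ by $C_i\cap N_i(a)$. At most $1/\eta$ samples are recorded for each colour. The unrecorded vertices of $S_i$ lie in
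\[
Y_i=\{a\in C_i:\nu(C_i\sm N_i(a))\le\eta\}.
\]
These sets are determined by the recorded samples and their colours, and $\nu(\bigcup_iY_i)<1-\eta$ by assumption. A union bound over the recorded indices shows that the samples are distinct and split with probability at most $(h+1)^{r/\eta}(1-\eta)^{h-r/\eta}<1/2$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:good}
If $H$ is $M$-good, then $O(s)$ disjoint monochromatic cycles cover all but at most $M/\eta$ of its vertices. If $H$ is $h^3$-split, then $\cp(H)=O(s)$.
\end{lemma}

\begin{proof}
The second statement follows from the first. Indeed, an $h^3$-split graph is $h^2$-good, and the at most $h^2/\eta\le h^3$ uncovered vertices split into $r$ monochromatic cliques. We prove the first statement, writing $V=V(H)$.

\medskip\noindent\textbf{A random tuple.}
Given a probability measure $\mu$, apply Lemma~\ref{lem:near} with $\theta=\gamma$. Delete vertices from $Y_i$ in increasing order of weight until measure at least $4\gamma$ has been deleted or nothing is left. Call the remainder $K_i$. We delete measure at most $5\gamma$ from each $Y_i$, so $\mu(T\cup\bigcup_iK_i)\ge1-6r\gamma$. All vertices of $K_i$ have positive weight, and
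\begin{equation}\label{eq:light}
\mu\big(\{b\in N_i(a)\cap N_i(a'):\mu(b)\le\mu(a)\}\big)\ge2\gamma\qquad\text{for all }a,a'\in K_i.
\end{equation}
Only finitely many sets $T\cup\bigcup_iK_i$ occur, and for each of them we fix one tuple $(\mu,T,K_1,\dots,K_r)$. By the minimax theorem, there is a distribution on these tuples under which every vertex lies in $T\cup\bigcup_iK_i$ with probability at least $1-6r\gamma$. Let $\bar\mu=\Exp\mu$.

\medskip\noindent\textbf{Removable vertices.}
Apply Lemma~\ref{lem:near} to $\bar\mu$ with $\theta=\eta$, obtaining $\bar T$ and $\bar Y_1,\dots,\bar Y_r$. Let $\ell=g^3$. Let $P_i$ be a longest sequence of distinct vertices of $\bar Y_i$ in which any two at distance at most $2\ell$ are adjacent in $H_i$. Each other vertex of $\bar Y_i$ is non-adjacent in $H_i$ to one of the last $2\ell$ vertices of $P_i$. So $\bar\mu(\bar Y_i\sm P_i)\le2\ell\eta=2\gamma^3$.

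In each $P_i$, mark a residue class of positions modulo $\ell$ of least measure. Let $Z$ be the set of unmarked vertices of $\bigcup_iP_i$. After deleting any subset of $Z$, each $P_i$ still spans the square of a path in $H_i$, and hence a cycle. Let $X=V\sm(\bar T\cup\bigcup_iP_i)$. We have
\begin{equation}\label{eq:small}
\bar\mu(X)\le\bar\mu(V\sm(\bar T\cup Z))\le\eta+2r\gamma^3+\gamma^3\le\gamma^2.
\end{equation}
As $|\bar T|\le M/\eta$, it remains to cover $X$ by $O(s)$ cycles inside $X\cup\bar T\cup Z$.

\medskip\noindent\textbf{Covering $X$.}
Define $F$ on $X$ by giving $aa'$ colour $i$ if $w=\min\{\bar\mu(a),\bar\mu(a')\}$ is positive and $a,a'$ have at least $\gamma^2/w$ common colour-$i$ neighbours in $\bar T\cup Z$. Consider the random tuple. If $\mu(V\sm(\bar T\cup Z))\le\gamma$, let
\[
K_i'=\{a\in K_i\cap X:\mu(a)\le\bar\mu(a)/\gamma\},
\]
and otherwise let $K_i'=\emptyset$. By \eqref{eq:light}, any $a,a'\in K_i'$ have at least $\gamma/\mu(a)\ge\gamma^2/\bar\mu(a)$ common colour-$i$ neighbours in $\bar T\cup Z$. So $K_i'$ is a clique of $F_i$.

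Let $a\in X$, so that $\bar\mu(a)\le\eta/M$. By Markov's inequality and \eqref{eq:small}, each of the events $a\in T$, $\mu(a)>\bar\mu(a)/\gamma$ and $\mu(V\sm(\bar T\cup Z))>\gamma$ has probability at most $\gamma$. Hence $\Prob(a\notin\bigcup_iK_i')\le9r\gamma\le g^{-1/2}$. Lemma~\ref{lem:cliques} gives $\cp(F)=O(s)$.

Orient the cycles of such a partition of $F$, and order their links $aa'$ by decreasing weight $\bar\mu(a)$ of the first vertex. By \eqref{eq:small}, the $j$th link has $\bar\mu(a)\le\gamma^2/j$. So it has at least $j$ suitable common neighbours in $\bar T\cup Z$. We can therefore insert distinct vertices into all links greedily.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:dense}}

Let $c>0$ be small in terms of $r,g,\beta$, and let $\eps<\min\{c,\beta/3\}/6$. Note that $p^{h^3}\ge n^{-1/100}$. Assume that $\G$ satisfies Lemma~\ref{lem:gnp} for all $j\le h^3$, with $\beta/3$ in place of the parameter $\gamma$ there. Fix a colouring and a $(\beta,\eps)$-pair $(U,W)$. We use the following observation twice.
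\begin{equation}\label{eq:tiny}
\parbox{0.85\textwidth}{Let $Q,Z$ be disjoint with $|Q|\le n^{1/2}$. If every set of at most $h^3$ vertices of $Q$ has at least $n^{3/4}$ common neighbours in $Z$, then $Z$ absorbs $Q$ with $O(s)$ cycles.}
\end{equation}
To see this, give a pair in $Q$ colour $i$ if it has at least $n^{1/2}$ common colour-$i$ neighbours in $Z$. By the pigeonhole principle, this coloured graph is $h^3$-split. Apply Lemma~\ref{lem:good} and fill the links greedily.

Partition $U$ into sets $U_1,U_2$ of size at least $\beta n/3$. By (e), there is $Q_0\subseteq W$ with $|Q_0|\le n^{1/2}$ such that, for $j\le h^3$, every $j$-subset of $W\sm Q_0$ has at least $\beta np^j/6$ common neighbours in each of $U_1$ and $U_2$. By (d) and \eqref{eq:tiny}, the set $V_\eps\sm Q_0$ absorbs $Q_0$ with $O(s)$ cycles. Let $W'$ be the part of $W$ that they leave uncovered.

We claim that $H=\G^c(U_1,W')$ is $M$-good for $M=\lceil n^{1/3}\rceil$. Let $\mu$ be a probability measure on $W'$ with weights at most $1/M$. It is a convex combination of uniform measures on $M$-sets. So (b) implies that $U^*=\{u\in U_1:\mu(N_\G(u))>2p\}$ has size less than $36\log n/p$.

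Take $h$ independent samples from $\mu$. Call $u\in U_1\sm U^*$ a \emph{witness} if it is adjacent to all samples and, for some $i$, it is joined in colour $i$ to two distinct sampled vertices that are not adjacent in $H_i$. The expected number of witnesses is at most
\[
\tbinom h2\,r\,cnp^2(2p)^{h-2}\le\beta np^h/40.
\]
If the samples are distinct and not split, then each of their common neighbours in $U_1\sm U^*$ is a witness. There are at least $\beta np^h/10$ of these, so this has probability at most $1/4$. The samples are distinct with probability $1-o(1)$, and the claim follows.

By Lemmas~\ref{lem:good} and~\ref{lem:hall}, some $O(s)$ disjoint monochromatic cycles in $\G[W'\cup U_1]$ cover all but $M/\eta\le n^{1/2}$ vertices of $W'$. By \eqref{eq:tiny}, the set $U_2$ absorbs the rest with $O(s)$ cycles. \qed

\section{Proof of Lemma~\ref{lem:bulk}}

For Theorem~\ref{thm:sparse}(i), and so for the bound $O(r^2)$, one could instead apply \cite[Lemma~3.2]{LL} to $\G-V_\eps$, which avoids Theorem~\ref{thm:DP}.

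\medskip\noindent\textbf{Defining $U$.}
We use the partition universality of random graphs (see~\cite{KRSS} and~\cite[Theorem~1]{AB}). It gives $0<\beta<1/12$, depending only on $r$, such that w.h.p. every $r$-edge-colouring of $\G-[n/2]$ contains a monochromatic copy of each graph with $3\beta n$ vertices and maximum degree at most $3$. Take a cycle of length $2\beta n$, and for every second edge add a new vertex adjacent to both its ends. Fix a monochromatic copy of this graph, and let $U$ be the set of new vertices. The copy remains Hamiltonian after deleting any subset of $U$.

\medskip\noindent\textbf{Defining $W$.}
Let $V'$ be the set of vertices outside the copy and outside $V_\eps$, so $|V'|\ge n/4$. It suffices to cover all but $\eps n/2$ vertices of $\G[V']$ by $O(r\log r)$ disjoint monochromatic cycles. We then let $W$ consist of $V_\eps$ and the uncovered vertices.

Let $\eta$ be small and $t_0$ large in terms of $r$ and $\eps$. By Lemma~\ref{lem:gnp}(b), we can apply the sparse regularity lemma (see~\cite[Lemma~6.4]{LL}) to $\G[V']$. Give each regular pair its majority colour. We obtain an equipartition of $V'$ into a bounded number $t\ge t_0$ of clusters, in which all but $\eta t^2$ pairs receive a colour. In a coloured pair, any two subsets that contain at least an $\eta$-fraction of their clusters are joined by an edge of that colour.

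Discard the at most $2\sqrt\eta\,t$ clusters that lie in more than $\sqrt\eta\,t$ uncoloured pairs. By Theorem~\ref{thm:DP} with $\delta=e^{-r}$, the remaining clusters can be partitioned into $O(r\log r)$ monochromatic cycles of coloured pairs. Discard the cycles that consist of one cluster.

Consider a remaining cycle $V_1\dots V_\ell$. Trim its clusters to a common size $m$, and let $b=\lceil2\eta m\rceil$. Direct the edges of its colour from $V_j$ to $V_{j+1}$, in both directions if $\ell=2$. Following~\cite{BEKS}, run depth-first search until some $V_j$ contains $b$ finished vertices. No edge leads from a finished vertex to an unvisited one, so $V_{j+1}$ has fewer than $b$ unvisited vertices. The current search path thus has at least $m-2b$ vertices in $V_{j+1}$, and at least $m-2b-1$ in every cluster of the cycle. An edge between its last $b$ vertices in $V_1$ and its first $b$ vertices in $V_2$ closes a monochromatic cycle that misses $O(b)$ vertices of each cluster.

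In total, $O(\sqrt\eta+r\log r/t_0)\,n\le\eps n/2$ vertices of $V'$ are uncovered. \qed

\section{Proof of Lemma~\ref{lem:lower}}\label{sec:lower}

Since $c$ is small and $d\ge1$, we may assume that $r$ and $r/d$ are large. Set
\[
m=\Big\lfloor\frac{\sqrt{r-1}}{20}\Big\rfloor,\quad h=\Big\lceil\frac{\log m}{\log(m^2/d)}\Big\rceil,\quad q=\Big\lfloor\frac r{4h}\Big\rfloor,\quad t=\Big\lfloor\frac{m^2\log m}8\Big\rfloor.
\]
The graph $H$ will have $q$ \emph{parts} of size $N=r^2$, with no edges between them, and each part will need more than $t$ cycles. As $h=O(\log r/\log(r/d))$, this gives $\cp(H)\ge qt=\Omega(r^2\log(r/d))$.

\medskip\noindent\textbf{The construction.}
We use random injections to keep monochromatic components apart, as Li and Wang~\cite{LW} do. Fix $P_1,\dots,P_m\subseteq[10m]$ with $|P_l\sm P_j|\ge2m$ for all $l\ne j$. Random subsets have this property. The graph $H$ is the union of $20$ independent \emph{layers}, each with its own copy of the colour set $[10m]\times[2m]$. This uses $400m^2\le r-1$ colours. In each layer, every vertex independently chooses
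\begin{itemize}
\item a uniformly random \emph{class} $j\in[m]$;
\item for each $l\ne j$ in turn, a uniformly random $g_l\in P_l\sm P_j$ different from the earlier ones, and a uniformly random $z_l\in[m]$;
\item for each $g\in P_j$, a uniformly random injection $x_g\colon[m]\to[2m]$.
\end{itemize}
Given the earlier choices, each value of $(g_l,z_l)$ has probability at most $1/m^2$, and each value of $x_g(z)$ has probability at most $1/m$.

For each part, layer and tuple $(l,g,z,x)$ with $g\in P_l$, we add a \emph{cell}. This is the complete bipartite graph of colour $(g,x)$ between two subsets of the part. Its \emph{hubs} are the vertices of class $l$ with $x_g(z)=x$. Its \emph{leaves} are the vertices of other classes with $(g_l,z_l)=(g,z)$.

Cells of the same colour $(g,x)$ are vertex-disjoint. Indeed, a vertex of class $j$ can be a hub in this colour only if $g\in P_j$, and a leaf only if $g\notin P_j$. In either case, injectivity determines the cell. So every monochromatic cycle with at least two vertices lies in one cell, and it has equally many hubs and leaves.

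\medskip\noindent\textbf{Each part needs many cycles.}
Fix a part and a family $\mathcal F$ of at most $t$ of its cells. Call a cell of $\mathcal F$ \emph{heavy} if at least $m^2/2$ cells of $\mathcal F$ in its layer have the same $l$, or at least $m/2$ have the same $(l,g,z)$. Call it \emph{light} otherwise.

Suppose that a layer has $t'$ light cells, of which $t_j$ have $l=j$. Since $1-y\ge e^{-2y}$ for $0\le y\le1/2$, a vertex of class $j$ avoids all of them with probability at least $\exp(-2t'/m^2-2t_j/m)$. By convexity, the average over $j$ is at least $\exp(-4t'/m^2)$. So a vertex avoids the light cells of all layers with probability at least $\exp(-4t/m^2)\ge m^{-1/2}$.

There are only $\exp(O(r\log^2r))$ families. By Chernoff's inequality, the following holds in every part with probability at least $3/4$. For every $\mathcal F$, at least $N/(2\sqrt m)$ vertices avoid all light cells. Every class has at most $2N/m$ vertices, and every cell has at most $2N/m^2$ leaves.

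Suppose that at most $t$ cycles partition a part, and let $\mathcal F$ be the family of their cells. Each heavy cell has its hubs in one of at most $2t/m^2$ classes, or has one of at most $2t/m$ sets of leaves. So the cycles in heavy cells and the single vertices together cover at most
\[
2\Big(\frac{2t}{m^2}\cdot\frac{2N}m+\frac{2t}m\cdot\frac{2N}{m^2}\Big)+t\le\frac{2N\log m}m+t<\frac N{2\sqrt m}
\]
vertices. This is a contradiction.

\medskip\noindent\textbf{The graph is split.}
Let $s=\lceil r/2\rceil$. We show that, with probability at least $3/4$, every $s$-set spans more than $d$ colours. Fix an $s$-set $S$, a set $J$ of $d$ colours and a layer. Reveal the choices of the vertices of $S$ one vertex at a time. In each part, call the first vertex of each of the first $h$ classes to appear an \emph{anchor}.

Call a vertex $a$ \emph{lucky} if it has the same class as an earlier anchor in its part. Also call it lucky if its part already has $h$ anchors, all from other classes, and for each such anchor $b$ the unique cell with hub $b$ and leaf $a$ has its colour in $J$. For an anchor of class $l$, the map $(g,z)\mapsto(g,x_g(z))$ is injective. So at most $d$ values of the pair $(g_l,z_l)$ chosen by $a$ give a colour in $J$. Given the past, $a$ is therefore lucky with probability at most $h/m+(d/m^2)^h\le(h+1)/m$.

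If $S$ spans only colours in $J$, then all its vertices except the at most $qh\le s/2$ anchors are lucky. This has probability at most $2^s((h+1)/m)^{s/2}\le r^{-s/5}$ in one layer, and at most $r^{-4s}$ in all $20$ layers. There are at most $2^rr^{3s}$ choices of $(J,S)$, so the assertion follows.

Fix an outcome with all the properties above. In any set of $r+d-1$ vertices, we can greedily find $d$ disjoint edges of distinct colours, because at least $r-d\ge s$ vertices are unused at each stage. Assign the other $r-d-1$ vertices to the other $r-1-d$ colours, one each. This splits the set, so $H$ is $(r+d-1)$-split. \qed

\end{document}
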